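# The Exact Price of Universal Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahmood and Wagner studied lossy compression of an unknown memoryless source when the distortion measure is revealed only to the encoder. For source and reproduction alphabets of sizes $J$ and $K$, they bounded the minimax operational redundancy by $(J^2K^2+J-2)\frac{\ln n}{n}$ to leading order, and by $(JK+J)\frac{\ln n}{n}$ for bounded distortion measures. We show that in both settings, outside a trivial range, the exact coefficient is
$$\frac{\min\{K,J+1\}+1}{2}.$$
No regularity assumptions are needed. We also prove that their pointwise coefficient $K/2+1$ is optimal almost everywhere.

## 1. Problem and results

Let $A=\{1,\dots,J\}$ and $B=\{1,\dots,K\}$, with $J,K\ge2$. As in [1], $\mathcal D$ is the set of nonnegative $J\times K$ matrices with a zero in every row, and $\mathcal D^{\rho_{\max}}$ is the subset with entries at most $\rho_{\max}$. For words $x\in A^n$ and $y\in B^n$, put $\rho(x,y)=\sum_i\rho(x_i,y_i)$.

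A *code* is a set $\mathcal C\subseteq B^n$ with binary prefix-free descriptions. We measure their lengths $\ell(y)$ in nats, so $\sum_y e^{-\ell(y)}\le1$. The encoder receives $(x,\rho,d)$ and must describe some $y\in\mathcal C$ with $\rho(x,y)\le nd$. The decoder sees only the description. We may assume that the encoder sends a shortest such description, of length $\ell(x;\rho,d)$.

For $X\sim p^n$, let
$$L(\mathcal C;p,\rho,d)=\mathbb E\,\ell(X;\rho,d),\qquad L_n^*(p,\rho,d)=\inf_{\mathcal C}L(\mathcal C;p,\rho,d),$$
with $L=\infty$ if some source word cannot be encoded. The *price of universal distortion* is
$$\Pi_n=\inf_{\mathcal C}\ \sup_{p,\ \rho\in\mathcal D,\ d>0}\big[L(\mathcal C;p,\rho,d)-L_n^*(p,\rho,d)\big].$$
Define $\Pi_n(d,\rho_{\max})$ in the same way, with $d$ fixed and $\rho\in\mathcal D^{\rho_{\max}}$. The minimum quantizer entropy used as the benchmark in [1] differs from $L_n^*$ by $O(1)$. So, up to $O(1)$, these prices are $n$ times the minimax operational redundancies of [1].

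Let $R(p,d,\rho)$ be the rate-distortion function. Following [1], $\mathcal S_d$ is the set of pairs $(p,\rho)$ with $\rho\in\mathcal D^{\rho_{\max}}$ such that $p$ has full support, $R(p,d,\rho)>0$, and the optimal output distribution is unique and has full support.

### Previous results

The best minimax upper bounds I know of are those of Mahmood and Wagner [1, Theorems 1 and 2]:
$$\Pi_n\le (J^2K^2+J-2)\ln n+O(1),\qquad \Pi_n(d,\rho_{\max})\le (JK+J)\ln n+O(1).$$
For a single known distortion measure, Silva and Piantanida [4] give the coefficient $J-1$. The operational benchmark matters here: measured against $nR$, the worst-case excess length can be of order $\sqrt n$ even for a known source [2].

Pointwise on $\mathcal S_d$, a random code achieves $nR+(K/2+1+o(1))\ln n$ [1, Theorem 3]. Merhav [3] gives a non-uniform individual-sequence bound with coefficient $K/2+2+\varepsilon$. The converse of Yang and Zhang [5], for most sources, has coefficient $K/2$. The optimal coefficient in the range $[K/2,K/2+1]$ is left open in [1].

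When $p$ and $\rho$ are known, Zhang, Yang and Wei [6] placed the coefficient between $1/2$ and $1$. Fan [7], extending a result of Sriramu and Wagner for symmetric problems, showed that it is $1/2$ when the tilted information is constant and $1$ otherwise. These results concern a fixed triple $(p,\rho,d)$.

### New results

Put
$$m=\min\{K,J+1\},\qquad d_0=\rho_{\max}\Big(1-\frac1{\min\{J,K\}}\Big).$$

**Theorem 1.** For all $J,K\ge2$,
$$\Pi_n=\frac{m+1}{2}\ln n+O(\ln\ln n).$$

**Theorem 2.** If $0<d<d_0$, then $\Pi_n(d,\rho_{\max})=\frac{m+1}{2}\ln n+O(\ln\ln n)$. If $d\ge d_0$, then $\Pi_n(d,\rho_{\max})=O(1)$.

For binary alphabets, the coefficients $16$ and $6$ of [1] are both replaced by the exact value $3/2$.

The pairs $(p,\rho)$ with $\rho\in\mathcal D^{\rho_{\max}}$ form a finite union of polytopes of dimension $JK-1$. We equip this set with Lebesgue measure.

**Theorem 3.**

(a) The deterministic codes constructed for Theorem 1 satisfy, for every $d>0$ and every $(p,\rho)\in\mathcal S_d$,
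$$L\le nR(p,d,\rho)+(K/2+1)\ln n+O(\ln\ln n).$$

(b) Fix $d,\varepsilon>0$ and any sequence of codes, deterministic or random. The measure of the set of $(p,\rho)\in\mathcal S_d$ with
$$L\le nR(p,d,\rho)+(K/2+1-\varepsilon)\ln n$$
tends to zero. Hence $\limsup_n (L-nR)/\ln n\ge K/2+1$ almost everywhere on $\mathcal S_d$.

(c) The set $\mathcal S_d$ has positive measure if $K\le J+1$ and $0<d<d_0$. Otherwise it is empty.

The coefficient in (a) is that of [1]. What is new in (a) is that one deterministic, minimax-optimal code attains it on all of $\mathcal S_d$. Part (b) closes the gap between $K/2$ and $K/2+1$.

The constant $(m+1)/2$ has a simple meaning. In the worst case, a universal code must specify $m-1$ output probabilities to precision $n^{-1/2}$, and the rate to precision $n^{-1}$. The main difficulty is to show that no degenerate choice of $(p,\rho,d)$, possibly depending on $n$, costs more.

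The proofs use several existing ideas: the count of distortion classes from [1], mixture codebooks as in [9], and Rissanen's counting argument [10]. The change of measure with two-dimensional anti-concentration in Lemma 7 follows Fan [7] and Tan [8].

## 2. Tables

Throughout, $\Lambda=\ln n$ and $n$ is large. In Sections 2–4, the constants $c,C>0$, all implied constants, and the threshold on $n$ depend only on $J$ and $K$. We write $f\lesssim g$ for $f\le C\Lambda^Cg$, and $\hat x=\max\{x,1\}$.

A *table* is a nonnegative real $J\times K$ matrix $N$ whose entries sum to $n$. Its row sums are $t=t(N)$ and its column sums are $q=q(N)$. It is *admissible* if $\langle N,\rho\rangle\le nd$.

The *composition* of a word is its vector of letter counts. We write $T$ for the composition of $X$, and $q(y)$ for that of $y$. The joint counts of $x$ and $y$ form an integer table $N(x,y)$.

With $\psi(x)=x\ln x$, define
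$$F(N)=\sum_{j,k}\psi(N_{jk})-\sum_j\psi(t_j)-\sum_k\psi(q_k)+\psi(n),\qquad \imath_N(j,k)=\ln\frac{n\hat N_{jk}}{\hat t_j\hat q_k}.$$
Thus $F(N)$ is $n$ times the mutual information of $N/n$, and $|\imath_N|\le\Lambda$. The function $F$ is convex on tables with fixed column sums. If $N$ is an integer table, then $F(N)=\langle N,\imath_N\rangle$, and the derivative of $F$ in a zero-sum direction $\Delta$ supported on the support of $N$ is $\langle\Delta,\imath_N\rangle$.

**A uniform expansion.** If $N$ and $N+\Delta$ are tables, then
$$F(N+\Delta)=F(N)+\langle\Delta,\imath_N\rangle+O\Big(1+\sum_{j,k}\Delta_{jk}^2/\hat N_{jk}\Big).\tag{1}$$
Indeed, for $x,x+\delta\ge0$,
$$\psi(x+\delta)-\psi(x)-\delta(1+\ln\hat x)=O(1+\delta^2/\hat x).$$
For $x\ge1$ the left side lies in $[0,\delta^2/x]$. For $x<1$ use $|\psi(u)|\le1+u^2$. Applying this to the entries and the margins, with Cauchy–Schwarz for the margins, gives (1).

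**Counting.** Let $N$ be an integer table. For a fixed $x$ of composition $t$, let $h(N)$ be the fraction of words $y$ of composition $q$ with $N(x,y)=N$. By Stirling's formula, up to constant factors,
$$h(N)=\frac{\prod t_j!\prod q_k!}{n!\prod N_{jk}!}\asymp e^{-F(N)}\left(\frac{\prod\hat t_j\prod\hat q_k}{n\prod\hat N_{jk}}\right)^{1/2}.\tag{2}$$
For a fixed $y$ of composition $q$, the bound $\prod p_j^{t_j}\le\prod(t_j/n)^{t_j}$ similarly gives
$$\mathbb P\{N(X,y)=N\}\le C\nu(N)e^{-F(N)},\qquad \nu(N):=\left(\frac{\prod\hat q_k}{\prod\hat N_{jk}}\right)^{1/2}\le C.\tag{3}$$

**The cost of a composition.** We measure the variation of $\imath_N$ along rows and along columns by
$$a(N)=1+\max_{j,\ k\ne k'}\sqrt{\min(N_{jk},N_{jk'})}\ \big|\imath_N(j,k)-\imath_N(j,k')\big|,$$
$$b(N)=1+\max_{k,\ j\ne j'}\sqrt{\min(N_{jk},N_{j'k})}\ \big|\imath_N(j,k)-\imath_N(j',k)\big|.$$
Both lie in $[1,3\Lambda\sqrt n]$. Given $(\rho,d)$ and a source composition $t$, define
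$$F^*(t)=\min\{F(N):N\text{ admissible},\ t(N)=t\},$$
$$G(t)=\min\{F(N)+\ln a(N)+\ln b(N):N\text{ admissible and integer},\ t(N)=t\}.$$

Take a minimizer for $F^*(t)$, round its entries down, and put the remainder of each row in a zero-distortion cell. The result is an admissible integer table, so (1) gives
$$G(t)\le F^*(t)+C\Lambda.\tag{4}$$

The upper bound in Theorem 1 is the difference of the following two estimates.

**Proposition A.** There is one code such that, for all $\rho\in\mathcal D$, $d>0$ and $t$, the average of $\ell(x;\rho,d)$ over words of composition $t$ is at most $G(t)+\frac m2\Lambda+C\ln\Lambda$.

**Proposition B.** For all $p$, $\rho\in\mathcal D$ and $d>0$,
$$L_n^*(p,\rho,d)\ge\mathbb E\,G(T)-\tfrac12\Lambda-C\ln\Lambda.$$

## 3. The universal code

The first lemma turns an allocation of Kraft weight among compositions and lengths into a code.

**Lemma 1.** Let $\mu(q,l)$ be a probability distribution on pairs consisting of an output composition $q$ and an integer $0\le l\le n^2$. There is a code with $\ell(y)\le Cn$ for all $y\in B^n$ and with the following property. Suppose that, for some $\rho,d,t,l$, a set $\mathcal M$ of admissible integer tables with row sums $t$ satisfies
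$$e^l\sum_{M\in\mathcal M}\mu(q(M),l)\,h(M)\ge1.\tag{5}$$
Then the average of $\ell(x;\rho,d)$ over words of composition $t$ is at most $l+2\ln\Lambda+C$.

*Proof.* Let $n_q$ be the number of words of composition $q$. Select each pair $(y,l)$ independently with probability
$$1-\exp\big(-\Lambda^2e^l\mu(q(y),l)/n_{q(y)}\big).$$
The sum of $e^{-l}$ over the selected pairs has mean at most $\Lambda^2$. It is therefore at most $2\Lambda^2$ with probability at least $1/2$.

Say that $x$ *fails* at level $l$ if no selected pair $(y,l)$ has $\rho(x,y)\le nd$. Under (5), each word of composition $t$ fails with probability at most $e^{-\Lambda^2}$. So the failing fraction exceeds $1/n$ with probability at most $ne^{-\Lambda^2}$.

This event depends only on $t$, $l$, and the set of admissible integer tables. As $(\rho,d)$ varies, there are at most $(n+1)^{J^2K^2-1}+1$ such sets [1, Proposition 1]. By a union bound, some selection has weight sum at most $2\Lambda^2$ and failing fraction at most $1/n$ whenever (5) holds.

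Fix such a selection and put
$$\pi(y)=\frac1{2K^n}+\frac1{4\Lambda^2}\sum_{l:\,(y,l)\text{ selected}}e^{-l}.$$
Then $\sum_y\pi(y)\le1$, so there is a prefix code with $\ell(y)\le-\ln\pi(y)+\ln2$. Words that do not fail cost at most $l+2\ln\Lambda+C$. Failing words add $O(1)$ to the average. ∎

The next lemma replaces a local limit theorem by a pigeonhole argument, which is uniform in $\rho$.

**Lemma 2.** Let $N$ be an admissible integer table with margins $t,q$. There are sets $\mathcal M_1,\mathcal M_2$ of admissible integer tables with row sums $t$ whose members satisfy
$$\tfrac12N\le M\le\tfrac32N,\qquad |F(M)-F(N)|\le C,\qquad b(M)\le Cb(N),$$
and such that
$$\sum_{\mathcal M_1}h(M)\ge\frac{c\,e^{-F(N)}\prod\hat q_k^{1/2}}{\sqrt n\,a(N)},\qquad \sum_{\mathcal M_2}h(M)\ge\frac{c\,e^{-F(N)}\prod\hat q_k}{n\,a(N)\prod\hat t_j^{1/2}}.\tag{6}$$
Members of $\mathcal M_1$ also satisfy $|M_{jk}-N_{jk}|\le\sqrt n$.

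*Proof.* Let $k_j$ locate a largest entry of row $j$, and let $j_k$ locate a largest entry of column $k$. Put $\imath'(j,k)=\imath_N(j,k)-\imath_N(j,k_j)$. Then $\sqrt{N_{jk}}\,|\imath'(j,k)|\le a(N)$.

Let $S_1$ be the set of integer matrices with $0\le\Delta_{jk}\le\sqrt{N_{jk}}/4$. Let $S_2$ be the set of matrices
$$\Delta_{j_kk}=z_k,\qquad \Delta_{jk}=\lfloor z_kN_{jk}/\hat N_{j_kk}\rfloor+\xi_{jk}\quad(j\ne j_k),$$
with integers $0\le z_k\le N_{j_kk}/4$ and $0\le\xi_{jk}\le\sqrt{N_{jk}}/4$. In both sets $0\le\Delta\le N/2$. Their sizes satisfy
$$|S_1|\ge c\prod\hat N_{jk}^{1/2},\qquad |S_2|\ge c\prod\hat q_k^{1/2}\prod\hat N_{jk}^{1/2}.$$

Classify the matrices $\Delta$ by their row sums and by $\lfloor\langle\Delta,\imath'\rangle\rfloor$. There are at most $Ca(N)\prod\hat t_j^{1/2}$ classes in $S_1$, and at most $C\sqrt n\,a(N)\prod\hat t_j$ in $S_2$. In a largest class of $S_i$, choose $\Delta^*$ maximizing $\langle\Delta,\rho\rangle$, and put
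$$\mathcal M_i=\{N+\Delta-\Delta^*:\Delta\text{ in that class}\}.$$

Every $M\in\mathcal M_i$ is admissible, has row sums $t$, and lies between $N/2$ and $3N/2$. In particular it has the same support as $N$. Since $M-N$ has zero row sums,
$$|\langle M-N,\imath_N\rangle|=|\langle M-N,\imath'\rangle|<1.$$

By construction, $M_{jk}=(1+\theta_k)N_{jk}+O(\sqrt{N_{jk}})$ for some numbers $\theta_k$. Summing over $j$ gives $q_k(M)/q_k=1+\theta_k+O(q_k^{-1/2})$ for nonempty columns. Put $\tilde N_{jk}=N_{jk}\,q_k(M)/q_k$ in those columns, and $0$ elsewhere. This table satisfies $\tilde N\ge N/2$ and $M_{jk}-\tilde N_{jk}=O(\sqrt{N_{jk}})$. Hence, on the support,
$$\imath_M(j,k)-\imath_N(j,k)=\ln(M_{jk}/\tilde N_{jk})=O(N_{jk}^{-1/2}).$$
This gives $b(M)\le Cb(N)$. Also,
$$F(M)-F(N)=\langle M-N,\imath_N\rangle+\sum M_{jk}\ln(M_{jk}/\tilde N_{jk}).$$
The last sum lies between $0$ and $\sum(M_{jk}-\tilde N_{jk})^2/\tilde N_{jk}=O(1)$. So $|F(M)-F(N)|\le C$, and $h(M)\asymp h(N)$ by (2). Multiplying (2) by the pigeonhole lower bound on $|\mathcal M_i|$ gives (6). ∎

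When $b(N)$ is small, the column sums nearly determine $F(N)$. The code can then specify the codeword length more cheaply.

**Lemma 3.** For each composition $q$ there is a set $\Gamma(q)\subset\mathbb R$ with $|\Gamma(q)|\le C\Lambda^{JK}$ such that every integer table $N$ with column sums $q$ satisfies
$$\operatorname{dist}(F(N),\Gamma(q))\le JK\sqrt n\,b(N).$$

*Proof.* Classify these tables by recording, for each entry, whether it is zero and otherwise which interval $[2^i,2^{i+1})$ contains it. Let $\Gamma(q)$ consist of the minimum of $F$ on each class.

Let $N'$ be a minimizer in the class of $N$, and let $j_k$ locate a largest entry of column $k$ of $N$. Then $|N-N'|\le N$ entrywise, and $N-N'$ has zero column sums. By convexity,
$$0\le F(N)-F(N')\le\sum_{j,k}(N_{jk}-N'_{jk})\big(\imath_N(j,k)-\imath_N(j_k,k)\big)\le\sum_{j,k}\sqrt{N_{jk}}\,b(N).\qquad∎$$

**Proof of Proposition A.** Put $w(q)=n/\prod_k\hat q_k$. Some coordinate of $q$ is at least $n/K$, so $\sum_qw(q)\le K^2(2+\Lambda)^{K-1}$. Apply Lemma 1 with
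$$\mu(q,l)\ \propto\ w(q)\sum_{\gamma\in\Gamma(q)}\frac1{1+|l-\gamma|}.$$
The normalizing sum is $\lesssim1$, and $\mu$ does not depend on $p$, $\rho$ or $d$.

Given $\rho,d,t$, let $N$ attain $G(t)$. By (6), the sum of $w(q(M))h(M)$ is at least $ce^{-F(N)}n^{-(K-1)/2}/a(N)$ over $\mathcal M_1$, and at least $ce^{-F(N)}n^{-J/2}/a(N)$ over $\mathcal M_2$. So one of these sets, call it $\mathcal M$, satisfies
$$\sum_{\mathcal M}w(q(M))h(M)\ge c\,e^{-F(N)}n^{-(m-1)/2}/a(N).$$

Take $l=\lceil G(t)+\frac m2\Lambda+C_1\ln\Lambda\rceil$. For $M\in\mathcal M$ we have $|l-F(M)|\le\sqrt n$. Lemmas 2 and 3 then give $\operatorname{dist}(l,\Gamma(q(M)))\le C\sqrt n\,b(N)$. Therefore
$$\sum_{\mathcal M}\mu(q(M),l)h(M)\gtrsim\frac{e^{-F(N)}n^{-m/2}}{a(N)b(N)}=e^{-G(t)}n^{-m/2},$$
with constants independent of $C_1$. Choosing $C_1$ large gives (5), and Lemma 1 finishes the proof. ∎

## 4. A converse for every source and distortion measure

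Fix $p,\rho,d$. Call $t$ *typical* if $|\sqrt{t_j}-\sqrt{np_j}|\le\Lambda$ for every $j$. For an output composition $q$ and a real number $l$, let $\mathcal G=\mathcal G(q,l)$ be the set of admissible integer tables $N$ with column sums $q$, typical row sums $t$, and
$$l-\Lambda^2\le F^*(t)\le F(N)\le l+\Lambda^2.$$
We will prove that
$$\sum_{N\in\mathcal G}\nu(N)\,a(N)\,b(N)\lesssim\sqrt n.\tag{7}$$

For any table $N$, define
$$g_j(N)=\sum_k\frac{N_{jk}}{t_j}\,\imath_N(j,k),\qquad \Phi(N)=\sum_j(t_j-np_j)\,g_j(N),$$
with $g_j=0$ if $t_j=0$. Note that $|g_j|\le\Lambda$. For typical $t$,
$$|t_j-np_j|\le3\Lambda^2\hat t_j^{1/2},\qquad\text{and so}\qquad|\Phi(N)|\le C\Lambda^3\sqrt n.\tag{8}$$

The tables in $\mathcal G$ need not be close to one another. However, the single number $\Phi$ nearly determines them.

**Lemma 4.** If $N,N'\in\mathcal G$ and $|\Phi(N)-\Phi(N')|\le a(N)$, then $\big|\sqrt{N_{jk}}-\sqrt{N'_{jk}}\big|\le C\Lambda^3$ for all $j,k$.

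*Proof.* Let $t,t'$ be the row sums of $N,N'$. Put $\bar N=(N+N')/2$, $\bar t=(t+t')/2$, and
$$\chi^2=\sum_{j,k}(N_{jk}-\bar N_{jk})^2/\bar N_{jk},$$
with $0/0=0$. Since $|\sqrt{N_{jk}}-\sqrt{N'_{jk}}|\le\sqrt2\,\chi$, it suffices to show that $\chi\le C\Lambda^3$.

*Step 1: averaging lowers $F$.* For $|u|\le1$ we have $u^2\le\psi(1+u)+\psi(1-u)\le2u^2$. Typicality gives $|t_j-\bar t_j|\le2\Lambda\sqrt{\bar t_j}$. As the column sums agree,
$$F(\bar N)\le\frac{F(N)+F(N')}2-\frac{\chi^2}2+\sum_j\frac{(t_j-\bar t_j)^2}{\bar t_j}\le l-\frac{\chi^2}2+C\Lambda^2.\tag{9}$$

*Step 2: comparing information densities.* Let $(x,\bar x)$ be either $(N_{jk},\bar N_{jk})$ or $(t_j,\bar t_j)$. Then $|x-\bar x|\le\chi\sqrt{\bar x}$, by Cauchy–Schwarz in the second case. Put $\kappa=|\ln\max(x,1)-\ln\max(\bar x,1)|$. If $x\ge\bar x/2$, then $\kappa\sqrt{\bar x}\le2\chi$. Otherwise $\sqrt{\bar x}<2\chi$ and $\kappa\le\Lambda$. Since $N_{jk}\le2\bar N_{jk}\le2\bar t_j$, it follows that
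$$\sqrt{N_{jk}}\ |\imath_N(j,k)-\imath_{\bar N}(j,k)|\le C\Lambda\chi.\tag{10}$$
If $t_j>0$, we also have
$$\sum_k\left|\frac{N_{jk}}{t_j}-\frac{\bar N_{jk}}{\bar t_j}\right|\le\frac2{\bar t_j}\sum_k|N_{jk}-\bar N_{jk}|\le\frac{2\chi}{\sqrt{\bar t_j}}.$$
Together these give
$$\hat t_j^{1/2}\,|g_j(N)-g_j(\bar N)|\le C\Lambda(1+\chi).$$
This bound is trivial when $t_j=0$, and the analogous bound holds for $N'$.

Put $\delta=\sum_j(t_j-\bar t_j)g_j(\bar N)$. By (8), $\Phi(N)-\Phi(N')=2\delta+O(\Lambda^3(1+\chi))$. Hence
$$|\delta|\le a(N)+C\Lambda^3(1+\chi).\tag{11}$$

*Step 3: restoring the row sums.* We construct a matrix $\Delta$ with row sums $t-\bar t$ such that
$$|\Delta_{jk}|\le\min\big\{\bar N_{jk},\,4\Lambda\bar N_{jk}^{1/2}\big\},\qquad|\langle\Delta,\imath_{\bar N}\rangle|\le C\Lambda^3(1+\chi).\tag{12}$$
Start with $\Delta^0_{jk}=(t_j-\bar t_j)\bar N_{jk}/\bar t_j$. It has the required row sums, and
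$$|\Delta^0_{jk}|\le\min\big\{\bar N_{jk},\,2\Lambda\bar N_{jk}^{1/2}\big\},\qquad\langle\Delta^0,\imath_{\bar N}\rangle=\delta.$$

Let $(j,k,k')$ attain the maximum in $a(N)$, and put $r=\min(N_{jk},N_{jk'})$. If $r\le100\Lambda^2$, then $a(N)\le C\Lambda^2$, and $\Delta=\Delta^0$ satisfies (12) by (11).

Otherwise, add a real number $z$ to cell $(j,k)$ of $\Delta^0$ and subtract it from cell $(j,k')$, where $|z|\le\sqrt r$. Both cells of $\bar N$ are at least $r/2>50\Lambda^2$, so the first part of (12) holds. As $z$ varies, the change in $\langle\Delta,\imath_{\bar N}\rangle$ fills a symmetric interval. By (10), its half-length is
$$\sqrt r\,|\imath_{\bar N}(j,k)-\imath_{\bar N}(j,k')|\ge a(N)-1-C\Lambda\chi.$$
By (11), some $z$ gives the second part of (12).

*Step 4: conclusion.* The matrices $\bar N+\Delta$ and $\bar N-\Delta$ are tables with row sums $t$ and $t'$ respectively. By (1), (9) and (12),
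$$F(\bar N\pm\Delta)\le l-\chi^2/2+C\Lambda^3(1+\chi).$$
Their average is admissible, so at least one of them is admissible. That table has $F\ge\min\{F^*(t),F^*(t')\}\ge l-\Lambda^2$. Thus $\chi^2\le C\Lambda^3(1+\chi)$, and so $\chi\le C\Lambda^3$. ∎

**Lemma 5.** Suppose that any two members of $\mathcal U\subseteq\mathcal G$ satisfy the conclusion of Lemma 4. Then $\sum_{N\in\mathcal U}\nu(N)b(N)\lesssim1$.

*Proof.* Fix $N^0\in\mathcal U$ and put $\sigma_{jk}=(\hat N^0_{jk})^{1/2}$. Every $N\in\mathcal U$ satisfies
$$|N_{jk}-N^0_{jk}|\lesssim\sigma_{jk},\qquad\sigma_{jk}\lesssim\hat N_{jk}^{1/2}\lesssim\sigma_{jk}.$$
Let $j_k$ locate a largest entry of column $k$ of $N^0$, and call the other cells *free*. The free entries determine $N$. Let $V$ be the product of $\sigma_{jk}$ over the free cells. Then $|\mathcal U|\lesssim V$. Since $\hat q_k\le J\sigma_{j_kk}^2$, we also have $\nu(N)\lesssim1/V$ on $\mathcal U$.

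By the triangle inequality,
$$b(N)\lesssim1+\sum_{(j,k)\text{ free}}\sigma_{jk}\,|\imath_N(j,k)-\imath_N(j_k,k)|.$$
It therefore suffices to show, for each free cell $(j,k)$, that
$$\sum_{N\in\mathcal U}|\imath_N(j,k)-\imath_N(j_k,k)|\lesssim V/\sigma_{jk}.\tag{13}$$

Fix all the other free entries. There are $\lesssim V/\sigma_{jk}$ ways to do so. Each choice leaves a segment of tables parametrized by $z=N_{jk}$, on which $f(z)=F(N)$ is convex. At interior integer points, $f'(z)=\imath_N(j,k)-\imath_N(j_k,k)$.

Let $z_1<\dots<z_r$ be the interior points that belong to $\mathcal U$ and have $f'\ge0$. Convexity gives $f'(z_i)\le f(z_{i+1})-f(z_i)$. All these values of $f$ are within $\Lambda^2$ of $l$, and $f'(z_r)\le2\Lambda$. Hence $\sum_if'(z_i)\le2\Lambda^2+2\Lambda$.

The points with $f'<0$ are handled symmetrically, and each endpoint of the segment contributes at most $2\Lambda$. So each segment contributes $O(\Lambda^2)$, which proves (13). ∎

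**Proof of (7).** Partition $\mathcal G$ according to the integer $i$ with $2^i\le a(N)<2^{i+1}$, and then according to $\lfloor\Phi(N)/2^i\rfloor$. By Lemmas 4 and 5, each part contributes $\lesssim2^i$. By (8), there are $\lesssim1+\sqrt n/2^i$ parts for each $i$. Finally, $2^i\lesssim\sqrt n$ and $i$ takes $O(\Lambda)$ values. ∎

**Proof of Proposition B.** Take any code with finite $L$. Let $Y$ be the reproduction of $X$, and put $N=N(X,Y)$ and $Z=G(T)-\ell(Y)$. Let $\mathcal B$ be the event that $T$ is atypical or $F(N)>\ell(Y)+\Lambda^2$.

For the first alternative, use
$$\mathbb P\{T=t\}\le e^{-nD(t/n\|p)}\le\exp\Big(-\sum_j\big(\sqrt{t_j}-\sqrt{np_j}\big)^2\Big).$$
For the second, sum (3) over codewords and tables and use Kraft's inequality. Together these give $\mathbb P(\mathcal B)\le n^Ce^{-\Lambda^2}$.

On the event $\mathcal E=\{Z\ge0\}\setminus\mathcal B$, inequality (4) gives $F^*(T)\ge\ell(Y)-\Lambda^2$. Hence $N\in\mathcal G(q(Y),\ell(Y))$ on $\mathcal E$. By (3), the definition of $G$, and (7),
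$$\mathbb E[e^Z\mathbf 1_{\mathcal E}]\le C\sum_ye^{-\ell(y)}\sum_{N\in\mathcal G(q(y),\ell(y))}\nu(N)a(N)b(N)\lesssim\sqrt n.$$
Pointwise, $Z\le\ln(1+e^Z\mathbf 1_{\mathcal E})+Cn\mathbf 1_{\mathcal B}$. Jensen's inequality now gives $\mathbb EZ\le\frac12\Lambda+C\ln\Lambda$. ∎

Propositions A and B prove
$$\Pi_n(d,\rho_{\max})\le\Pi_n\le\frac{m+1}2\Lambda+C\ln\Lambda.\tag{14}$$

## 5. Lower bounds for universal codes

### 5.1 Parametrization by the optimal joint law

Fix $d>0$. Let $s$ be a strictly positive, non-product distribution on $A\times B$. Write $p,Q$ for its marginals, $s(\cdot|k)$ for its conditional laws on $A$, and $I$ for its mutual information. Define
$$\imath(j,k)=\ln\frac{s(j,k)}{p_jQ_k},\qquad\alpha_j=\max_k\imath(j,k),\qquad\lambda=\frac{\langle p,\alpha\rangle-I}d,$$
$$\rho(j,k)=\frac{\alpha_j-\imath(j,k)}\lambda,\qquad\jmath(j)=\alpha_j-\lambda d.$$
Here $\lambda>0$ because $s$ is not a product, and $\jmath$ is the usual tilted information. We have $\rho\in\mathcal D$, $\langle s,\rho\rangle=d$, $\langle p,\jmath\rangle=I$, and
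$$\imath(j,k)=\jmath(j)+\lambda\big(d-\rho(j,k)\big).\tag{15}$$
Write $\Psi(s)=(p,\rho)$. This map is locally Lipschitz.

By (15), any joint law $s'$ with marginals $p,Q'$ has mutual information
$$I+\lambda\big(d-\langle s',\rho\rangle\big)+\sum_kQ'_k\,D\big(s'(\cdot|k)\,\|\,s(\cdot|k)\big).$$
Thus $R(p,d,\rho)=I$. The optimizers are exactly the laws $Q'_k\,s(j|k)$ with $\sum_kQ'_kv_k=(p,d)$, where
$$v_k=\Big(s(\cdot|k),\ \sum_js(j|k)\rho(j,k)\Big)\in\mathbb R^{J+1}.$$

Call $s$ *regular* if $v_1,\dots,v_K$ are linearly independent. This is an open condition. Since $Q>0$, it is equivalent to uniqueness of the optimal output distribution.

Conversely, let $(p,\rho)\in\mathcal S_d$. The optimal channel has distortion exactly $d$ and is proportional in each row to $Q_ke^{-\lambda\rho(j,k)}$ for some $\lambda>0$ [11, §9.4]. Its joint law $s$ is positive and non-product. Since each row of $\rho$ contains a zero, $\Psi(s)=(p,\rho)$. Therefore
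$$\mathcal S_d=\{\Psi(s):s\text{ regular},\ \max\rho\le\rho_{\max}\}.\tag{16}$$

Below, $\Sigma$ is a compact set of regular laws, and constants may depend on $\Sigma$ and $d$. Expected lengths are evaluated at $(\Psi(s),d)$.

**Lemma 6.** Uniformly over $s\in\Sigma$:

(i) The code of Proposition A has $L\le nI+(K/2+1)\Lambda+C\ln\Lambda$.

(ii) If $\jmath$ is constant, then $L_n^*\le nI+\frac12\Lambda+C\ln\Lambda$.

For a single fixed source, (ii) follows from [7]. We need it uniformly.

*Proof.* By Hoeffding's inequality, $\|T-np\|>\Lambda\sqrt n$ has probability at most $Ce^{-c\Lambda^2}$. This event contributes $o(1)$ to the expected length of any code from Lemma 1.

Suppose $\|t-np\|\le\Lambda\sqrt n$. Round the table $t_js(j,k)/p_j$ to an integer table with row sums $t$. Its distortion is $nd+O(1+\|t-np\|)$. Some row of $\rho$ contains both a zero and an entry of size at least $d$. Moving $O(1+\|t-np\|)$ units between these two cells gives a table $N^t$ with distortion in $[nd-C,nd]$. The move is possible because all entries are of order $n$.

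Now $\|N^t-ns\|\le C(1+\|t-np\|)$. Expanding by (1) around $ns$ and using (15),
$$F(N^t)=\langle t,\jmath\rangle+O\big(1+\|t-np\|^2/n\big).\tag{17}$$
At $t=T$, the right side has mean $nI+O(1)$. Since $G(t)\le F(N^t)+\Lambda+C\ln\Lambda$ and $m\le K$, part (i) follows.

For (ii), apply Lemma 1 with $\mu$ uniform on the pairs satisfying $\|q-nQ\|\le\Lambda^2\sqrt n$ and $|l-nI|\le\Lambda^3$. On these pairs $\mu\gtrsim n^{-(K-1)/2}$.

Take $l=\lceil F(N^t)+\frac12\Lambda+C_1\ln\Lambda\rceil$, and let $\mathcal M_1$ be the set given by Lemma 2 for $N^t$. Since $\jmath\equiv I$, (17) gives $F(N^t)=nI+O(\Lambda^2)$. So $(q(M),l)$ is in the support of $\mu$ for every $M\in\mathcal M_1$. By (6), $\sum_{\mathcal M_1}h(M)\gtrsim e^{-F(N^t)}n^{K/2-1}$. Thus (5) holds for large $C_1$, and averaging (17) proves (ii). ∎

### 5.2 Only a small window of codewords is useful

**Lemma 7.** Suppose that either $\jmath$ is constant for every $s\in\Sigma$, or it is nonconstant for every $s\in\Sigma$. Put $\omega=1$ in the first case and $\omega=\sqrt n$ in the second. For any code, let $W(s)$ be the sum of $e^{-\ell(y)}$ over the codewords in the window
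$$\|q(y)-nQ\|\le\Lambda^2\sqrt n,\qquad|\ell(y)-nI|\le\Lambda^2\omega.$$
Then, uniformly over codes and $s\in\Sigma$,
$$L\ge nI+\ln(\omega\sqrt n)-\ln\big(W(s)+n^{-K}\big)-C\ln\Lambda.\tag{18}$$

*Proof.* Assume $L<\infty$, and let $Y$ be the reproduction of $X$. Put
$$\jmath(x)=\sum_i\jmath(x_i),\qquad U=\lambda\big(nd-\rho(x,y)\big),\qquad Z=\ell(Y)-\jmath(X).$$
Let $P_y(x)=\prod_is(x_i|y_i)$. By (15), $p^n(x)=P_y(x)e^{-\jmath(x)-U}$. Hence, for every set $\mathcal E$ of pairs $(x,y)$,
$$\mathbb E[e^{-Z}\mathbf 1_{\mathcal E}]\le\sum_ye^{-\ell(y)}\,\mathbb E_{P_y}\big[e^{-U};\ U\ge0,\ (X,y)\in\mathcal E\big].\tag{19}$$
In particular, $\mathbb Ee^{-Z}\le1$.

Now let $\mathcal E$ be defined by $\|T-np\|\le\Lambda\sqrt n$ and $|\ell(y)-\jmath(X)|\le(K+1)\Lambda$. These conditions force $|\ell(y)-nI|\le\Lambda^2\omega$.

*Codewords outside the window.* It remains to consider those with $\|q(y)-nQ\|>\Lambda^2\sqrt n$. Under $P_y$, the vector $(T,\rho(X,y))$ has mean $\sum_kq_k(y)v_k$. By regularity, this mean is at distance at least $c\Lambda^2\sqrt n$ from $(np,nd)$. Split according to whether $U\le\sqrt n$, and apply Hoeffding's inequality. The inner expectation in (19) is then at most
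$$Ce^{-c\Lambda^4}+e^{-\sqrt n}\le n^{-K-1}.$$

*Codewords inside the window.* Every letter occurs at least $cn$ times in such a word $y$. We claim that, for all real $u,v$,
$$P_y\{U\in[u,u+1],\ \jmath(X)\in[v,v+1]\}\le\frac C{\omega\sqrt n}.\tag{20}$$

Replacing $j'$ by $j$ at a position with $y_i=k$ changes the pair $(U+\jmath(X),\jmath(X))$ by
$$\big(\imath(j,k)-\imath(j',k),\ \jmath(j)-\jmath(j')\big).$$
If $\jmath$ is constant, one of these vectors is nonzero. If $\jmath$ is nonconstant, two of them are linearly independent. Otherwise we would have $\imath(j,k)=\theta\jmath(j)+c_k$ for some numbers $\theta,c_k$, and $s$ would be a product. By compactness, the vectors can be chosen with norm, respectively absolute determinant, bounded below.

For each chosen triple $(j,j',k)$, reserve a separate set of at least $cn$ positions with $y_i=k$. Condition on which reserved positions have $X_i\in\{j,j'\}$, and on the letters at all remaining positions. The pair $(U+\jmath(X),\jmath(X))$ is then a constant plus a combination of the chosen vectors with independent binomial coefficients.

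The success probabilities of these binomials are bounded away from $0$ and $1$. Except with exponentially small probability, each has at least $c'n$ trials, and so has atoms of size $O(n^{-1/2})$. Only $O(1)$ values of the coefficients are compatible with the event in (20). This proves (20).

Summing (20) over $u=0,1,\dots$ with weight $e^{-u}$, and over $O(\Lambda)$ values of $v$, bounds the inner expectation in (19) by $C\Lambda/(\omega\sqrt n)$.

*Conclusion.* We have shown that
$$\mathbb E[e^{-Z}\mathbf 1_{\mathcal E}]\le e^{-z_0},\qquad\text{where}\quad e^{-z_0}:=\frac{C\Lambda\,(W(s)+n^{-K})}{\omega\sqrt n}.$$
Note that $z_0\le(K+1)\Lambda$. If $Z<-(K+1)\Lambda$, then $z_0-Z\le-2Z\le e^{-Z}$. It follows that, in all cases,
$$z_0-Z\le e^{z_0-Z}\mathbf 1_{\mathcal E}+e^{-Z}+2(K+1)\Lambda\,\mathbf 1\{\|T-np\|>\Lambda\sqrt n\}.$$
Taking expectations gives $L-nI=\mathbb EZ\ge z_0-3$. ∎

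By Jensen's inequality, (18) also holds for a random code, with $L$ and $W$ replaced by their means.

### 5.3 Proof of Theorems 1 and 2

Suppose first that $d\ge d_0$. Choose a zero in each row of $\rho$. These zeros occupy at most $\min\{J,K\}$ columns. So for every $x$, some letter has zero distortion on at least $n/\min\{J,K\}$ positions. The $K$ constant words therefore form a valid code, and $\Pi_n(d,\rho_{\max})=O(1)$.

By (14), both theorems now follow from the lower bound on $\Pi_n(d,\rho_{\max})$ for $0<d<d_0$.

**Reduction of the alphabets.** A problem on smaller alphabets extends to larger ones by duplicating rows and columns of $\rho$ and giving the new source letters probability zero. This does not increase $L_n^*$. Replacing duplicate letters by their originals turns a code for the larger problem into one for the smaller problem, without increasing $L$.

So the price is monotone in both alphabet sizes. We may replace $(J,K)$ by $(\min\{J,K\},m)$, which leaves $m$ and $d_0$ unchanged. Thus we assume $K=m\in\{J,J+1\}$.

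**A family with constant tilted information.** Let $u$ be a probability vector on $A$ near the uniform one, and let $\beta>1$ satisfy $\beta u_j<1$ for all $j$. Take $\eta=0$ if $K=J$, and $\eta\in(0,1)$ if $K=J+1$. For $j,k\le J$, put
$$p_j=\frac{1-u_j}{J-1},\qquad Q_k=(1-\eta)u_k,\qquad r_{jk}=\begin{cases}\beta,&k=j,\\[2pt]\dfrac{1-\beta u_j}{1-u_j},&k\ne j.\end{cases}$$
If $K=J+1$, also put $Q_K=\eta$ and $r_{jK}=1$.

Direct summation gives $\sum_kQ_kr_{jk}=1$ and $\sum_jp_jr_{jk}=1$. So $s(j,k)=p_jQ_kr_{jk}$ is a positive, non-product law with marginals $p$ and $Q$. Every row of $r$ has maximum $\beta$, so $\jmath$ is constant.

At uniform $u$ and $\eta=0$, the formula for $\rho$ has largest entry $d/(1-\beta/J)$. Since $d<d_0$, this is less than $\rho_{\max}$ for $\beta$ close to $1$. Fix such a $\beta$. If $K=J+1$, also fix $\eta>0$ small enough that $\max\rho<\rho_{\max}$ still holds.

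This law is regular. The first $J$ conditional laws $s(\cdot|k)$ are linearly independent, because $(r_{jk})_{j,k\le J}$ is a positive multiple of the identity plus a positive constant matrix. If $K=J+1$, the only relation among the conditional laws is
$$s(\cdot|K)=p=\sum_{k\le J}u_k\,s(\cdot|k).$$
The last coordinate of $v_k$ equals $\big(\ln\beta-D(s(\cdot|k)\|p)\big)/\lambda$. It is strictly larger for $k=K$ than for every $k\le J$, so the relation does not extend to the $v_k$.

Let $\Sigma$ be the family obtained from a small compact neighborhood of these parameters. Its members are regular and have $\max\rho\le\rho_{\max}$.

The parameters $(u,\eta)$ are coordinates for $Q$. For fixed $(u,\eta)$, the law $s$ is affine in $\beta$, has fixed marginals, and is a product only at $\beta=1$. By convexity, $I$ is strictly increasing for $\beta>1$. By continuity and the intermediate value theorem, the pairs $(Q,I)$ arising from $\Sigma$ therefore contain the product of a $(K-1)$-dimensional ball and an interval.

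**Packing.** In this product, take a grid of spacing $3\Lambda^2/\sqrt n$ in the first $K-1$ coordinates of $Q$, and of spacing $3\Lambda^2/n$ in $I$. This gives $\gtrsim n^{(K+1)/2}$ laws whose windows, with $\omega=1$, are disjoint. By Kraft's inequality, every code has $W(s)\lesssim n^{-(K+1)/2}$ for one of them. For that law, Lemmas 7 and 6(ii) give
$$L\ge nI+\frac12\Lambda+\frac{K+1}2\Lambda-C\ln\Lambda,\qquad L_n^*\le nI+\frac12\Lambda+C\ln\Lambda.$$
Since $K=m$, subtracting gives the required lower bound. ∎

### 5.4 Proof of Theorem 3

Part (a) follows from (16) and Lemma 6(i).

For (b), let $\Omega$ be the open set of regular laws with nonconstant $\jmath$, and fix a compact set $\Sigma\subset\Omega$.

The map $s\mapsto(Q,I)$ is a smooth submersion from $\Omega$ to a $K$-dimensional space. To see this, note that $Q$ can be varied freely. In a direction $\Delta$ with zero column sums, the derivative of $I$ is $\langle\Delta,\imath\rangle$. This vanishes for all such $\Delta$ only if $\imath(j,k)$ depends on $k$ alone, which would make $s$ a product.

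Consequently, with $\omega=\sqrt n$, any given codeword lies in the window of $s$ only for a set of $s\in\Sigma$ of measure at most $C(\Lambda^2/\sqrt n)^K$. Kraft's inequality gives
$$\int_\Sigma W(s)\,ds\le C\Lambda^{2K}n^{-K/2}.$$
By Markov's inequality, $W(s)\le\Lambda^{2K+1}n^{-K/2}$ outside a subset of $\Sigma$ of measure $O(1/\Lambda)$. Outside that subset, Lemma 7 gives
$$L\ge nR+(K/2+1)\Lambda-C\ln\Lambda.$$
Since $\Psi$ is Lipschitz on $\Sigma$, the image of the exceptional subset also has measure $O(1/\Lambda)$.

If $\jmath$ is constant, then $\imath(1,k)=\imath(2,k')$ for some $k,k'$. Each such equation is a nontrivial analytic condition on $s$. These laws therefore form a null set, and so do their images under $\Psi$.

The set $\mathcal S_d$ has finite measure. By (16), the measure of $\mathcal S_d\setminus\Psi(\Sigma)$ can thus be made arbitrarily small by enlarging $\Sigma$. This proves the first assertion of (b). The second follows because, for each $\varepsilon$ and $n_0$, the pairs that are exceptional for all $n\ge n_0$ form a null set.

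For (c), regularity is impossible if $K>J+1$, and $R=0$ if $d\ge d_0$. In these cases $\mathcal S_d$ is empty.

Otherwise, take the regular law constructed in Section 5.3. If $K<J$, split one source letter into equally likely copies. Each row of $\imath$ has a unique maximizer, and $\max\rho<\rho_{\max}$. Near this law, $\Psi$ maps continuously into one polytope of dimension $JK-1$. It is injective there because the optimizer is unique. By invariance of domain its image is open, and by (16) this image lies in $\mathcal S_d$. ∎

## References

1. A. Mahmood and A. B. Wagner, *Lossy compression with universal distortion*, arXiv:2110.07022.
2. A. Mahmood and A. B. Wagner, *Minimax rate-distortion*, arXiv:2202.04481.
3. N. Merhav, *D-semifaithful codes that are universal over both memoryless sources and distortion measures*, arXiv:2203.03305.
4. J. F. Silva and P. Piantanida, *On universal D-semifaithful coding for memoryless sources with infinite alphabets*, IEEE Trans. Inf. Theory 68 (2022).
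5. E.-h. Yang and Z. Zhang, unpublished manuscript on universal coding at a fixed distortion level, as reported in [1] and [2].
6. Z. Zhang, E.-h. Yang and V. K. Wei, *The redundancy of source coding with a fidelity criterion, Part one: Known statistics*, IEEE Trans. Inf. Theory 43 (1997).
7. Y. Fan, *Exact redundancy under average and almost-sure distortion constraints*, arXiv:2611.19729.
8. V. Y. F. Tan, *Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources*, arXiv:2611.13573.
9. I. Kontoyiannis and J. Zhang, *Arbitrary source models and Bayesian codebooks in rate-distortion theory*, IEEE Trans. Inf. Theory 48 (2002).
10. J. Rissanen, *Universal coding, information, prediction, and estimation*, IEEE Trans. Inf. Theory 30 (1984).
11. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
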